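\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Omb}{\overline{\Omega}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Instability of the Weinstock inequality]{Instability of the Weinstock inequality through explicit conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur and Nahon showed that if two smooth planar sets $\Om$ and $\om$ are conformally equivalent, then arbitrarily small deformations of $\Om$ reproduce, in the limit, the perimeter normalized Steklov spectrum of $\om$. We give a short proof in which the deformations are conformal maps of $\Om$, defined by one formula. All the eigenvalue problems are then posed on $\Om$, and no convergence theorem for varying domains is needed. As a by-product, the approximating sets have the conformal type of $\Om$, whatever the number of holes.
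\end{abstract}

\maketitle

\section{Introduction}

By a smooth open set we mean a bounded open set $\Om\subset\R^2$ whose closure is a $C^\infty$ surface with boundary $\partial\Om$. Its Steklov eigenvalues are the numbers $\sigma$ for which
\[
\begin{cases}
\Delta u=0&\text{in }\Om,\\
\partial_\nu u=\sigma u&\text{on }\partial\Om
\end{cases}
\]
has a nonzero solution. Counted with multiplicity, they are
\[
\sigma_k(\Om)=\inf_{U}\ \sup_{u\in U\setminus\{0\}}\ \frac{\int_\Om|\nabla u|^2\,dx}{\int_{\partial\Om}u^2\,ds},\qquad k=0,1,2,\dots,
\]
where $U$ runs over the $(k+1)$-dimensional subspaces of $H^1(\Om)$.

Write $|\partial\Om|$ for the perimeter and $d_H$ for the Hausdorff distance. We give a new proof of the following theorem of Bucur and Nahon \cite[Theorem 1.1]{BN}.

\begin{thm}\label{main}
Let $\Om,\om\subset\R^2$ be conformally equivalent smooth open sets. There are smooth open sets $\Om_n$, conformally equivalent (hence homeomorphic) to $\Om$, such that $\sup_n|\partial\Om_n|<\infty$ and, as $n\to\infty$,
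\[
d_H(\partial\Om_n,\partial\Om)\to0,\qquad
|\partial\Om_n|\,\sigma_k(\Om_n)\to|\partial\om|\,\sigma_k(\om)\quad\text{for every }k\ge0.
\]
\end{thm}

The original statement asks only that $\Om_n$ be homeomorphic to $\Om$. For sets with holes, conformal equivalence is a stronger conclusion.

Weinstock \cite{W} proved that $|\partial\Om|\sigma_1(\Om)\le2\pi$ for simply connected $\Om$, with equality for disks. Girouard and Polterovich \cite{GP} asked whether near equality forces $\Om$ to be close to a disk. Theorem \ref{main}, with $\om$ a disk, shows that it does not.

The proof in \cite{BN} turns the problem on $\om$ into a problem on $\Om$ with a boundary weight, and imitates the weight by a sawtooth graph over $\partial\Om$. Its main work is the convergence of eigenvalues on the resulting varying domains, which involves a uniform cone condition, uniformly bounded extension operators and traces on moving boundaries. Karpukhin and Lagac\'e \cite{KL} gave a second proof of this homogenization step, valid in every dimension and for rough weights. They also use oscillating graphs and uniform extension operators, together with an estimate in a dual Sobolev space and a continuity theorem for eigenvalues of measures due to Girouard, Karpukhin and Lagac\'e \cite{GKL}. A variant with many small holes, which changes the topology, is pointed out in \cite{GKL}.

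Our argument is specific to the plane, and it removes the analysis on varying domains. We take $\Om_n=f_n(\Om)$ with $f_n$ conformal, so that the spectrum of $\Om_n$ is exactly that of $\Om$ with the weight $|f_n'|$. For the unit disk the maps are
\[
f_n(z)=z-\frac zn\log\big(1-A(z)z^n\big),\qquad\text{with}\quad f_n'=\frac1{1-w}+O\Big(\frac1n\Big),\quad w=A(z)z^n,
\]
where $A$ is holomorphic and $\max|A|<1$. The real part of $1/(1-w)$ exceeds $1/2$, and this makes $f_n$ injective. The mean of $1/|1-w|$ on a circle $|w|=r<1$ takes every value in $[1,\infty)$, and this lets us prescribe the weak limit of $|f_n'|$. For a general set we add one such term for each boundary curve.

The closest earlier construction is in \cite[Section 4]{BN}. To test the sharpness of a stability estimate, the authors perturb a Riemann map $G$ by $z^{n+1}f(z)/(n+1)$, and choose $|f|$ by inverting the circular mean of $|1+w|$. That mean is at most $4/\pi$, so they require $\max|G'|<\frac4\pi\min|G'|$. They treat only simply connected sets there, and still rely on their theorem on varying domains. We take from them the idea of a holomorphic oscillation with prescribed amplitude, as well as the reduction to a weighted problem. What we add is the profile $1/(1-w)$, the sum over the boundary curves, and the observation that the whole proof can then be carried out on $\Om$. Our injectivity argument is a local form of the criterion of Noshiro and Warschawski \cite{N,Wa}, and the formula for the disk is the first order expansion in $1/n$ of the classical root transform $z(1-Az^n)^{-1/n}$.

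Section 2 contains the complete proof of Theorem \ref{main}. Section 3, which is not needed for it, discusses bounds on the conformal factor and sets of class $C^{1,\alpha}$.

\section{The weighted Steklov problem and conformal deformations}

We identify $\R^2$ with $\CC$ and denote the unit disk by $\D$. A \emph{weight} is a positive continuous function $\Theta$ on $\partial\Om$. We set
\[
E(u)=\int_\Om|\nabla u|^2dx,\qquad B_\Theta(u)=\int_{\partial\Om}\Theta u^2ds,\qquad
\sigma_k(\Om,\Theta)=\inf_U\sup_{u\in U\setminus\{0\}}\frac{E(u)}{B_\Theta(u)},
\]
with $U$ as above. Apart from the Riemann mapping theorem, we use two classical facts.
\begin{itemize}
\item The trace $H^1(\Om)\to L^2(\partial\Om)$ is compact, and $(E+B_\Theta)^{1/2}$ is an equivalent norm on $H^1(\Om)$.
\item A conformal bijection between smooth open sets extends to a $C^\infty$ diffeomorphism of their closures (Kellogg--Warschawski; see \cite[Chapter 3]{P} and \cite{BK}).
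\end{itemize}

The first two statements below are well known; see for instance \cite{KM} for the first and \cite{BN} for the second. We include their proofs.

\begin{prop}\label{weights}
Let $\Theta_n,\Theta$ be weights on $\partial\Om$ such that $(\Theta_n)$ is uniformly bounded and tends to $\Theta$ weakly-$*$ in $L^\infty(\partial\Om)$. Then $\sigma_k(\Om,\Theta_n)\to\sigma_k(\Om,\Theta)$ for every $k$.
\end{prop}

\begin{proof}
Put $B=B_\Theta$, $B_n=B_{\Theta_n}$ and $S=\{u\in H^1(\Om):E(u)+B(u)=1\}$. By compactness of the trace, $\{u^2:u\in S\}$ is relatively compact in $L^1(\partial\Om)$. A bounded, weakly-$*$ convergent sequence converges uniformly on compact sets, so $\delta_n:=\sup_S|B_n-B|\to0$. On $S$ we have
\[
\left|\frac{B_n}{E+B_n}-\frac{B}{E+B}\right|=\frac{E}{E+B_n}\,|B_n-B|\le\delta_n.
\]
Taking $\sup_U\inf_{U\cap S}$ of the two quotients on the left gives
\[
\left|\frac1{1+\sigma_k(\Om,\Theta_n)}-\frac1{1+\sigma_k(\Om,\Theta)}\right|\le\delta_n.\qedhere
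\]
\end{proof}

\begin{lem}\label{invariance}
If $f:\Om\to\Om'$ is a conformal bijection between smooth open sets, then $\sigma_k(\Om')=\sigma_k(\Om,|f'|)$ and $|\partial\Om'|=\int_{\partial\Om}|f'|\,ds$.
\end{lem}

\begin{proof}
The map $u\mapsto u\circ f$ is an isomorphism from $H^1(\Om')$ onto $H^1(\Om)$ which preserves the Dirichlet integral, and arc length on $\partial\Om'$ pulls back to $|f'|\,ds$.
\end{proof}

We now come to the construction.

\begin{lem}\label{maps}
Let $\Om$ be a smooth open set and let $\Theta\in C^\infty(\partial\Om)$ satisfy $\Theta>1$. There is a constant $C$ and, for all large $n$, a conformal bijection $f_n$ from $\Om$ onto a smooth open set, such that
\begin{equation}\label{bounds}
|f_n(z)-z|\le \frac Cn,\qquad |f_n'(z)|\le C,\qquad \Re f_n'(z)\ge\frac13\qquad(z\in\Omb),
\end{equation}
and $|f_n'|$ tends to $\Theta$ weakly-$*$ in $L^\infty(\partial\Om)$.
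\end{lem}

\begin{proof}
The finitely many components of $\Om$ have disjoint closures, and by the first bound in \eqref{bounds} so will their images for large $n$. We may therefore assume that $\Om$ is connected.

\medskip\noindent{\bf Definition of the maps.}
Write $(1-w)^{-1/2}=\sum_{p\ge0}c_pw^p$, where $c_p=4^{-p}\binom{2p}{p}\in(0,1]$, and set
\[
P(x)=\sum_{p\ge0}c_p^2x^p,\qquad 0\le x<1.
\]
We have $P(0)=1$ and $P'>0$, and $\sum c_p^2=\infty$ because $c_p^2\sim1/(\pi p)$. Hence $P$ is a smooth diffeomorphism from $(0,1)$ onto $(1,\infty)$.

Let $\Gamma_1,\dots,\Gamma_m$ be the boundary curves of $\Om$. Let $\varphi_j$ be a Riemann map onto $\D$ from the component of $(\CC\cup\{\infty\})\setminus\Gamma_j$ that contains $\Om$. By the Kellogg--Warschawski theorem, applied after an inversion if this component contains $\infty$, the map $\varphi_j$ is smooth on $\Omb$ with $\varphi_j'\ne0$. Moreover $|\varphi_j|=1$ on $\Gamma_j$ and $|\varphi_j|<1$ on $\Omb\setminus\Gamma_j$.

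The real function $v_j=\frac12\log P^{-1}(\Theta\circ\varphi_j^{-1})$ is smooth and negative on $\partial\D$. It is the real part of the boundary values of $H_j(\zeta)=\widehat{v_j}(0)+2\sum_{p\ge1}\widehat{v_j}(p)\zeta^p$, which is holomorphic in $\D$ and smooth on $\overline\D$. Put $A_j=\exp(H_j\circ\varphi_j)$. By this choice and the maximum principle, there is $r<1$ such that for all $j$
\begin{equation}\label{amplitude}
P(|A_j|^2)=\Theta\ \text{ on }\Gamma_j,\qquad |A_j|\le r\ \text{ on }\Omb.
\end{equation}
Using the principal branch of the logarithm, define
\begin{equation}\label{formula}
f_n(z)=z-\frac1n\sum_{j=1}^m\frac{\varphi_j(z)}{\varphi_j'(z)}\,\log\big(1-w_{j,n}(z)\big),\qquad w_{j,n}=A_j\varphi_j^{\,n}.
\end{equation}
Since $|w_{j,n}|\le r$, this function is holomorphic in $\Om$ and smooth on $\Omb$, and $f_n(z)-z=O(1/n)$. Here and below the error terms are uniform on $\Omb$.

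\medskip\noindent{\bf The derivative.}
When we differentiate \eqref{formula}, the factor $1/n$ survives unless the derivative falls on $\varphi_j^{\,n}$. Thus
\[
f_n'=1+\sum_{j=1}^m\frac{w_{j,n}}{1-w_{j,n}}+O\Big(\frac1n\Big).
\]
The curves $\Gamma_j$ are disjoint, so by compactness there is $\rho<1$ such that $\min(|\varphi_i|,|\varphi_j|)\le\rho$ on $\Omb$ whenever $i\neq j$. Given $z\in\Omb$, choose $j$ so that $|\varphi_j(z)|$ is largest. The other terms of the sum are $O(\rho^n)$, whence
\begin{equation}\label{derivative}
f_n'(z)=\frac1{1-w_{j,n}(z)}+O\Big(\frac1n\Big).
\end{equation}
For $|w|\le r$ we have $\Re\frac1{1-w}>\frac12$ and $\frac1{|1-w|}\le\frac1{1-r}$. This proves \eqref{bounds} for large $n$.

\medskip\noindent{\bf Injectivity.}
Suppose that, for infinitely many $n$, two distinct points $a_n,b_n\in\Omb$ have the same image under $f_n$. Then $|a_n-b_n|\le2C/n$, so along a subsequence both points tend to some $z_0\in\Omb$. Since $\Om$ is smooth, a neighbourhood of $z_0$ in $\Omb$ is the image of a convex set under a diffeomorphism $\psi$, which we normalize by $\psi(0)=z_0$ and $D\psi(0)=I$. Write $a_n=\psi(x_n)$ and $b_n=\psi(y_n)$, so that $x_n,y_n\to0$. The path $\gamma_n(t)=\psi(x_n+t(y_n-x_n))$, $0\le t\le1$, lies in $\Omb$ and satisfies $\gamma_n'=(y_n-x_n)(1+o(1))$ uniformly in $t$. By \eqref{bounds},
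\[
0=\Re\frac{f_n(b_n)-f_n(a_n)}{y_n-x_n}=\int_0^1\Re f_n'(\gamma_n(t))\,dt+o(1)\ge\frac13+o(1),
\]
a contradiction. So, for large $n$, the map $f_n$ is injective on $\Omb$ with nonvanishing derivative. It is therefore a smooth embedding of $\Omb$, and $f_n(\Om)$ is a smooth open set with boundary $f_n(\partial\Om)$.

\medskip\noindent{\bf The weak limit.}
Parametrize $\Gamma_j$ by $\varphi_j=e^{it}$. On this curve \eqref{derivative} holds with the index $j$, and gives
\[
|f_n'|=\Big|\sum_{p\ge0}c_pA_j^pe^{inpt}\Big|^2+O\Big(\frac1n\Big)
=\sum_{p,q\ge0}c_pc_q\,A_j^p\,\overline{A_j}^{\,q}\,e^{in(p-q)t}+O\Big(\frac1n\Big).
\]
The term of index $(p,q)$ is bounded by $r^{p+q}$, so we may pass to the weak-$*$ limit term by term. The terms with $p\ne q$ tend to zero by the Riemann--Lebesgue lemma. The terms with $p=q$ add up to $P(|A_j|^2)$, which equals $\Theta$ by \eqref{amplitude}.
\end{proof}

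\begin{proof}[Proof of Theorem \ref{main}]
Let $g:\Om\to\om$ be a conformal bijection. (If $g$ reverses orientation on some component, read $|g'|$ as its dilation factor; Lemma \ref{invariance} is unaffected.) Choose a constant $\Lambda$ such that the smooth weight $\Theta=\Lambda|g'|$ exceeds $1$ on $\partial\Om$. Take the maps $f_n$ of Lemma \ref{maps} and set $\Om_n=f_n(\Om)$. These sets are smooth and conformally equivalent to $\Om$, and $d_H(\partial\Om_n,\partial\Om)\le C/n$. By Lemma \ref{invariance} and Proposition \ref{weights},
\begin{align*}
|\partial\Om_n|&=\int_{\partial\Om}|f_n'|\,ds\longrightarrow\int_{\partial\Om}\Lambda|g'|\,ds=\Lambda|\partial\om|,\\
\sigma_k(\Om_n)&=\sigma_k(\Om,|f_n'|)\longrightarrow\sigma_k(\Om,\Lambda|g'|)=\Lambda^{-1}\sigma_k(\om).
\end{align*}
The first limit shows that the perimeters are bounded, and the product of the two limits is $|\partial\om|\sigma_k(\om)$.
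\end{proof}

The choice $\om=\D$ recovers the instability of the Weinstock inequality proved in \cite{BN}.

\begin{cor}\label{instability}
For every smooth simply connected domain $\Om$ there are smooth simply connected domains $\Om_n$ with $d_H(\partial\Om_n,\partial\Om)\to0$ and $|\partial\Om_n|\sigma_1(\Om_n)\to2\pi$.
\end{cor}

\section{Further remarks}

\noindent{\bf Bounds on the conformal factor.}
In Corollary \ref{instability}, let $G:\D\to\Om$ be a Riemann map. Then $G_n=f_n\circ G$ is a Riemann map onto $\Om_n$, and \eqref{bounds} gives
\[
\sup_n\big\|\log|G_n'|\big\|_{L^\infty(\D)}<\infty.
\]
So instability occurs near every smooth simply connected domain even along sequences for which this norm stays bounded. In \cite[Section 4]{BN} this was shown under the restriction $\max|G'|<\frac4\pi\min|G'|$.

\medskip
\noindent{\bf Sets of class $C^{1,\alpha}$.}
Bucur and Nahon also allow $\Om$ and $\om$ to be of class $C^{1,\alpha}$. Theorem \ref{main} extends to this case by approximation, and the sets $\Om_n$ can still be taken $C^\infty$. Indeed, the Kellogg--Warschawski theorem now says that $g$ and the $\varphi_j$ are $C^1$ up to the boundary with nonvanishing derivative. Proposition \ref{weights} and Lemma \ref{invariance} hold with the same proofs, and $\Theta=\Lambda|g'|>1$ is continuous.

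As $\tau\uparrow1$, the injective holomorphic map $\varphi_j^{-1}(\tau\varphi_j)$ tends to the identity in $C^1$ on the closure of the component of $\Om$ adjacent to $\Gamma_j$. It turns $\Gamma_j$ into an analytic curve, and it is holomorphic across the other boundary curves of that component. Treating the curves one after another, we obtain conformal maps $h_i$ from $\Om$ onto smooth open sets $\Om^i$, with $h_i\to\mathrm{id}$ in $C^1(\Omb)$. For large $i$, choose smooth weights $\Theta_i>1$ on $\partial\Om^i$ such that $|h_i'|\,\Theta_i\circ h_i\to\Theta$ uniformly. The change of variables of Lemma \ref{invariance} and Proposition \ref{weights} give
\[
\int_{\partial\Om^i}\Theta_i\,ds\to\Lambda|\partial\om|,\qquad\sigma_k(\Om^i,\Theta_i)\to\Lambda^{-1}\sigma_k(\om).
\]
Now apply Lemma \ref{maps} to $(\Om^i,\Theta_i)$. For $n$ large enough, the image of $\Om^i$ has boundary within $1/i$ of $\partial\Om^i$, perimeter within $1/i$ of $\int_{\partial\Om^i}\Theta_i\,ds$, and $k$-th eigenvalue within $1/i$ of $\sigma_k(\Om^i,\Theta_i)$ for all $k\le i$. These images form the required sequence.

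\end{document}
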